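# Max 2-CSP in time $r^{m/6}$ and polynomial space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every graph with $m$ edges has treedepth at most $m/6+O(1)$, and every subcubic graph with $n$ vertices has treedepth at most $n/6+o(n)$. Max 2-CSP with domain size $r$ can therefore be solved in polynomial space in time $r^{m/6+o(m)}$, or $r^{n/6+o(n)}$ on subcubic graphs. This improves the theorem of Gaspers and Sorkin and its recent strengthening by Gaspers. We also lower the best pathwidth bounds to $0.133m$ in general and $0.132n$ for subcubic graphs. The latter proves a conjecture of Gaspers.

## 1. Results

An instance of Max 2-CSP consists of a simple graph $G$ with $n$ vertices and $m$ edges, a domain of size $r$, and a score table for each vertex and edge. The task is to assign values to the vertices so as to maximize the total score. The domain size is part of the input, and the scores are arbitrary.

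Gaspers and Sorkin [1] proved the polynomial-space bounds in the "Earlier" column below. Edwards [2] obtained the cubic and general bounds independently. The best previous bounds are those of Gaspers [4], from November 2026. An entry $h$ means time $r^h$, up to lower-order terms.

| Space | Graphs | Earlier | Gaspers [4] | This paper |
|---|---|---|---|---|
| polynomial | degree $\le3$ | $n/5$ [1] | $0.1793n$ | $n/6$ |
| polynomial | degree $\le4$ | $7m/40$ [1] | $0.1698m$ | $0.159m$ |
| polynomial | all | $9m/50$ [1] | $0.1759m$ | $m/6$ |
| exponential | degree $\le3$ | $n/6$ [5] | $0.1398n$ | $0.132n$ |
| exponential | all | $13m/75$ [3] | $0.1458m$ | $0.133m$ |

An *elimination forest* of $G$ is a rooted forest on $V(G)$ in which every edge of $G$ joins an ancestor to a descendant. The *treedepth* $\operatorname{td}(G)$ is the least height of such a forest.

**Theorem 1.** An elimination forest of the following height can be found in deterministic polynomial time:

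- (a) $n/6+O(\log^2 n)$ if $G$ has maximum degree at most 3;
- (b) $0.159m+O(1)$ if $G$ has maximum degree at most 4;
- (c) $m/6+O(1)$ for every graph.

For each of these heights $h$, Max 2-CSP can be solved in polynomial space and in time $r^h$ times a polynomial.

The last assertion follows from the first. Branch on the value of a root, absorb its edge scores into its neighbours' vertex scores, and solve the subtrees independently. This works over any commutative semiring, so it also covers the Ring CSP of [1].

**Theorem 2.** Subcubic graphs have cutwidth, bisection width and pathwidth at most $0.132n+O(1)$. Every graph has pathwidth at most $0.133m+O(1)$. The decompositions can be found in deterministic polynomial time.

Standard dynamic programming then gives the last two rows of the table. Gaspers [4] conjectured a pathwidth bound of approximately $0.1322n$ for cubic graphs, and Theorem 2 implies it.

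**Scope.** Recent manuscripts by OpenAI and Anthropic announce subexponential algorithms for #$k$-SAT; see [6]. These would supersede exponential bounds for fixed $r$ with small integer scores. They would also supersede the dominating-set bounds of [1], which we do not consider. To our knowledge they do not improve the exponent of $r$ for unbounded domains, and [4] likewise lists its $r^{7m/48}$ bound as unaffected. Our results are unconditional.

**Ideas and credit.** Gaussian waves on trees were used in [7, 8]. Lichev and Mitsche [9] improved the resulting cuts locally in random cubic graphs. Gaspers [4] introduced Gaussian sweeps on arbitrary graphs and analysed them one star at a time. Our separator moves extend those of [1]. We add three ingredients.

1. We compare the *optimum* of a submodular cut problem on $G$ with its value on a cover of large girth. This transfers local improvements from the tree to all cubic graphs.
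2. For treedepth we use unbalanced cuts, with sides $3n/8$ and $5n/8$.
3. For irregular graphs we put the wave on the edges, so that the cost of a vertex depends only on its own degree.

## 2. Tools

### 2.1 Elimination

To *eliminate* a vertex of degree at most 2, remove it and make its neighbours adjacent. This increases no degree.

**Lemma 3.** If $G'$ arises from $G$ by $j$ vertex deletions and any number of eliminations, then $\operatorname{td}(G)\le j+\operatorname{td}(G')+O(\log n)$, constructively.

*Proof.* Performing all deletions first gives the same $G'$. Put the deleted vertices on a path at the top. The eliminated vertices induce a graph of treewidth at most 2, hence of treedepth $O(\log n)$. The neighbours in $G'$ of any component of this graph form a clique of $G'$. Hang the component below the deepest of them. ∎

### 2.2 Gaussian comparison

The following is a form of Slepian's inequality [10].

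**Lemma 4.** Let $X,X'$ be centred Gaussian vectors with unit variances and $\operatorname{Cov}(X'_i,X'_j)\ge\operatorname{Cov}(X_i,X_j)$ for all $i,j$. For every submodular set function $F$,
$$\mathbb E F(\{i:X'_i\le\tau\})\le \mathbb E F(\{i:X_i\le\tau\}).$$

*Proof.* Compose the multilinear extension of $F$, coordinatewise, with a smooth monotone approximation of $1_{(-\infty,\tau]}$. The resulting function $\psi$ has $\partial_i\partial_j\psi\le0$ for $i\ne j$. Take $X,X'$ independent. The derivative of $\mathbb E\psi(\sqrt{1-t}X+\sqrt tX')$ is $\sum_{i<j}(\operatorname{Cov}'_{ij}-\operatorname{Cov}_{ij})\,\mathbb E\,\partial_i\partial_j\psi\le0$. Pass to the limit. ∎

We also use Plackett's identity [11]. If $\rho=\operatorname{Cov}(X_i,X_j)$ and $\mathcal E$ is an orthant event in the other coordinates, then
$$\frac{\partial}{\partial\rho}\Pr(X_i\le\tau,X_j\le\tau,\mathcal E)=\frac{e^{-\tau^2/(1+\rho)}}{2\pi\sqrt{1-\rho^2}}\Pr(\mathcal E\mid X_i=X_j=\tau).\tag{1}$$
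Reversing one of the two inequalities changes the sign.

### 2.3 Concentration and derandomization

In all random constructions, degrees are bounded, $\varepsilon$ is a small constant, and $n$ is large. Each vertex has a random seed, which is read only within a distance $C=C(\varepsilon)$.

We let distant vertices share seeds. Colour the vertices greedily with $q$ colours, so that vertices within distance $4C$ get different colours and each class has $O(n/q)$ vertices. Give each colour one independent seed. Within a ball of radius $2C$, the seeds are still independent.

Each quantity we track changes by $O(n/q)$ when one seed changes, with a constant independent of $q$. By the Efron–Stein inequality its variance is $O(n^2/q)$. So for a large constant $q$, any bounded number of these quantities are simultaneously within $\varepsilon n$ of their means with positive probability.

Gaussian seeds matter only through the signs of affine forms from a fixed finite list. All other seeds range over finite sets. Hence only boundedly many outcomes need to be tried, and a good one is found in deterministic polynomial time.

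### 2.4 The wave

Let $G$ have minimum degree at least 2, and fix a large integer $N$. Let $p_{u\to v}$ be the law of the endpoint of a non-backtracking random walk whose first step is $u\to v$ and whose length is uniform on $\{1,\dots,N\}$. For vertices and edges put
$$p_v=\frac1{d(v)}\sum_{u\sim v}p_{v\to u},\qquad p_{uv}=\tfrac12(p_{u\to v}+p_{v\to u}).$$
For a vertex or edge $a$, define
$$X_a=\sum_y\sqrt{p_a(y)}\,\xi_y,$$
where the $\xi_y$ are standard normal seeds. Each $X_a$ is standard normal.

**Lemma 5.** Let $\pi:H\to G$ be a covering map, and let $X^H$ be the wave on $H$ with fully independent seeds. Then $\operatorname{Cov}(X_{\pi a},X_{\pi b})\ge\operatorname{Cov}(X^H_a,X^H_b)$ for all $a,b$.

*Proof.* The right side is $\sum_y\sqrt{p^H_a(y)p^H_b(y)}$. The left side is the same expression after both laws are pushed forward to $V(G)$ and then to the colours. By Cauchy–Schwarz, merging points cannot decrease it. ∎

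On a tree, the unit vectors $a_{v\to u}=\sqrt{p_{v\to u}}$, for $u\sim v$, have disjoint supports. Shifting the walk length by one changes its law by $2/N$ in $\ell_1$. Hence, in $\ell_2$,
$$a_{u\to v}=\frac1{\sqrt{d(v)-1}}\sum_{w\sim v,\ w\ne u}a_{v\to w}+O(N^{-1/2}).$$
This has two consequences as $N\to\infty$.

First, the covariance of two edges meeting at a vertex of degree $d$ tends to
$$1-\tfrac12\bigl(1-(d-1)^{-1/2}\bigr)^2=:\cos\theta_d.\tag{2}$$

Second, on the cubic tree the vertex variables converge in law to a Gaussian field satisfying
$$\sum_{u\sim v}X_u=2\sqrt2\,X_v.\tag{3}$$
Its covariance at distance $j$ is therefore $\rho_j=(1+j/3)2^{-j/2}$. If $uv$ is an edge, the other two neighbours of $v$ have values
$$\sqrt2X_v-\tfrac12X_u\pm Z/\sqrt{12},\tag{4}$$
where $Z$ is standard normal and independent of $X_v$ and of all values on $u$'s side.

## 3. Cubic graphs

### 3.1 A submodular cost

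A *separation* is a partition $(L,S,R)$ of $V(G)$ with no edge between $L$ and $R$. It *respects* a set $A$ if $L\subseteq A$ and $R\cap A=\emptyset$. For cubic $G$ and $\lambda\in\{0,1/10\}$, define
$$x=|L|+\sum_{v\in S}(2-\deg_Rv),\qquad f_\lambda=|S|-\lambda x,$$
where $\deg_Rv$ counts the neighbours of $v$ in $R$. Let $F_\lambda(A)$ be the minimum of $f_\lambda$ over separations respecting $A$.

Encode a separation by $\sigma:V\to\{0,1,2\}$, with $R,S,L$ mapped to $0,1,2$. The constraints are $|\sigma(u)-\sigma(v)|\le1$ on edges and $1_A\le\sigma\le1_A+1$. So the feasible pairs $(A,\sigma)$ are closed under pointwise minimum and maximum.

Since $x=|L|+2|S|-3|R|+2|E(G[R])|$, the function $f_\lambda$ is submodular in $\sigma$. Applying submodularity to minimizers for two sets gives:

- $F_\lambda$ is submodular. For $\lambda=0$ this is known [12].
- Each $A$ has a unique least minimizer $\sigma_A$.
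- If $A\subseteq A'$, then $\sigma_A\le\sigma_{A'}$.

Submodular minimization finds $\sigma_A$ in polynomial time. Changing one element of $A$ changes $F_\lambda(A)$ by $O(1)$, since that vertex can be placed in $S$. Thus Section 2.3 applies to $F_\lambda$.

**Proposition 6.** Fix $\tau$, let $N$ be sufficiently large, and put $A_\tau=\{v:X_v\le\tau\}$. Every cubic graph satisfies $\mathbb EF_0(A_\tau)\le0.1319n$. If $\tau\le0$, it also satisfies $\mathbb EF_{1/10}(A_\tau)\le0.08733n$.

*Reduction to the tree.* We may assume $G$ is connected. Since free groups are residually finite, $G$ has finite regular covers $\pi:H\to G$ of arbitrarily large girth.

The least minimizer for $\pi^{-1}(A)$ is invariant under deck transformations. It is therefore the lift of a separation of $G$ respecting $A$. Together with Lemmas 4 and 5, this gives
$$\frac{\mathbb EF^G_\lambda(A_\tau)}{|V(G)|}\le\frac{\mathbb EF^H_\lambda(\pi^{-1}A_\tau)}{|V(H)|}\le\frac{\mathbb EF^H_\lambda(\{v:X^H_v\le\tau\})}{|V(H)|}.$$

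Any bounded-radius rule for choosing a respecting separation bounds the right side. For large girth, its expected cost per vertex equals that on the tree. As $N\to\infty$, this converges to its cost for the field (3).

Since $F_0(A)=F_0(V\setminus A)$, it suffices to consider $\tau=-z\le0$. Sections 3.2 and 3.3 give a rule whose limiting cost per vertex is at most $0.13185$ for $\lambda=0$ and at most $0.08732$ for $\lambda=1/10$.

### 3.2 The rule on the tree

Put $A=\{X\le-z\}$ and $B=V\setminus A$. In this subsection and the next, all counts are expected numbers per vertex. Write $\Phi$ for the standard normal distribution function.

By (3), no vertex of $B$ has three neighbours in $A$. Call a vertex of $B$ a *leaf* if it has exactly one. We use the following counts of unoriented paths and of vertices.

- $P_j$ counts paths with $j$ edges that alternate between $A$ and $B$.
- $[ABA]$ counts paths with that pattern, and similarly for other patterns.
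- $J$ counts $BABAB$ paths whose ends are both leaves.
- $T$ counts vertices of $A$ with three neighbours in $B$.

The rule chooses a vertex cover $S$ of the $A$–$B$ edges, and sets $L=A\setminus S$ and $R=B\setminus S$. Start with the vertices of $B$ that have a neighbour in $A$. Then make two kinds of replacement.

1. If $u\in A$ has $j\ge2$ leaf neighbours, replace them by $u$.
2. If a component of the graph of $A$–$B$ edges is a path $BABAB$, replace its three $B$-vertices by its two $A$-vertices.

The two kinds occur in different components. To track their effect, use
$$x\ge\tilde x:=|L|+\sum_{v\in S\cap B}(\deg_Av-1)+\sum_{v\in S\cap A}(2-\deg_Rv).$$
Initially $|S|=P_1-[ABA]$ and $\tilde x=\Phi(-z)+[ABA]$.

A replacement of the first kind lowers both $|S|$ and $\tilde x$ by $j-1$. By inclusion–exclusion, the number of $BAB$ paths with two leaf ends is $[BAB]-P_3+[ABABA]$. The sum of the values $j-1$ is at least this number minus $T$.

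A replacement of the second kind lowers $|S|$ by 1 and $\tilde x$ by 3. A path counted by $J$ is a whole component unless it contains a vertex counted by $T$. Each such vertex lies in at most four of these paths. So there are at least $J-4T$ such replacements.

Using $P_2=[ABA]+[BAB]$, we obtain
$$\begin{aligned}f_\lambda\le{}&(1-\lambda)\bigl(P_1-P_2+P_3-[ABABA]\bigr)\\&+\lambda\bigl(P_1-2[ABA]-\Phi(-z)\bigr)-(1-3\lambda)J+5T.\end{aligned}\tag{5}$$
No replacement increases $|S|-\lambda\tilde x$, so we also have
$$f_\lambda\le P_1-\lambda\Phi(-z).\tag{6}$$

### 3.3 Evaluating the rule

Put $\eta=e^{-z^2/2}$ and $\kappa=3-2\sqrt2$.

**Lemma 7.** For all $z\ge0$, $P_1\le0.16227\eta$. For $0\le z\le1$,
$$\begin{aligned}
(P_1-P_2)/\eta&\le0.11739-0.0031z^2,\\
P_3/\eta&\le0.01867-0.001z^2,\\
[ABA]/\eta&\ge0.02221-0.00987z-0.00132z^2,\\
[ABABA]/\eta&\ge0.003458-0.00154z-0.00052z^2,\\
J/\eta&\ge0.000776+0.00043z-0.00012z^2,\\
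T/\eta&\le0.0002z^3.
\end{aligned}$$

*Proof.* There are $3\cdot2^{j-2}$ paths with $j$ edges per vertex.

**The terms $P_1$ and $P_2$.** By (1), two variables with correlation $\cos\theta$ lie on opposite sides of $-z$ with probability
$$D(\theta)=\frac1\pi\int_0^\theta e^{-z^2/(1+\cos s)}\,ds.$$
Let $\phi_1=\arccos\rho_1\approx0.339837$ and $\phi_2=\arccos\rho_2\approx0.585686$. Then $P_1=\frac32D(\phi_1)$ and $P_2=3D(\phi_1)-\frac32D(\phi_2)$. This gives the bound on $P_1$.

Use $1/(1+\cos s)\ge1/2+s^2/8$, and $e^{-u}\le1-0.97u$ for $0\le u\le0.06$. These give
$$\frac{P_1-P_2}\eta\le\frac3{2\pi}\Bigl(\phi_2-\phi_1-0.97z^2\,\frac{\phi_2^3-\phi_1^3}{24}\Bigr),$$
which implies the stated bound.

**The term $P_3$.** Along a path, $P_3=12\Pr(X_0,X_2\le-z<X_1,X_3)$. Vary only $\operatorname{Cov}(X_0,X_3)$, setting it to $\rho=\rho_3+u/12$ for $0\le u\le1$.

Condition on $X_0=X_3=-z$. Then $(X_1-X_2)/\sqrt2$ and $(X_1+X_2)/\sqrt2$ are independent, and the first is centred. Their variances are
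$$1\mp\rho_1-\frac{(\rho_1\mp\rho_2)^2}{1\mp\rho}=\frac{(1\mp\rho_1)(1\mp u)}{12(1\mp\rho)}.$$
The ratio of these variances is
$$v^2=\kappa^2\,\frac{1-u}{1+u}\cdot\frac{1+\rho}{1-\rho}\ge\kappa\,\frac{1-u}{1+u}.$$
The conditional probability of $X_2\le-z<X_1$ is at most $\frac1\pi\arctan v$, its value when $X_1+X_2$ is centred at $-2z$.

At $u=1$, $X_0-X_3$ is a positive multiple of $X_1-X_2$, so the alternating event is impossible. Integrating (1), with $\beta=12-6\sqrt2$, gives
$$P_3\le e^{-0.558z^2}\,\frac{6\kappa}{\pi^2}\int_0^1\sqrt{\frac{1-u}{1+u}}\;\frac{\arctan v}{v}\;\frac{du}{\beta-u}.$$

The function $\arctan(v)/v$ is decreasing and is at most $1-v^2/3+v^4/5$. So here it is at most $1-0.299\kappa\frac{1-u}{1+u}$. Use $1/(\beta-u)\ge1/\beta$ in the negative term and substitute $u=\cos\phi$. With $\gamma=\sqrt{(\beta+1)/(\beta-1)}$, the integral is at most
$$\Bigl(\frac\pi2-\frac2\gamma\arctan\gamma\Bigr)-\frac{0.299\kappa}\beta\Bigl(5-\frac{3\pi}2\Bigr)<0.18316-0.00419.$$
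Thus $P_3\le0.01867\,\eta\,e^{-0.058z^2}$, which implies the stated bound.

**The three lower bounds.** On an alternating path with $k\in\{3,5\}$ vertices, put $y_i=|X_i+z|$. By (4), the density of $y$ on this event is
$$\frac{3\cdot12^{(k-2)/2}}{(2\pi)^{k/2}}\exp\bigl(-\tfrac12y^TM_ky-\tfrac12C_kz^2\mp z\,\ell_k\cdot y\bigr),$$
with the minus sign when the ends lie in $A$. The symmetric matrix $M_k$ has entries 6 on its second off-diagonals and zeros beyond. The remaining data are:

| | $k=3$ | $k=5$ |
|---|---|---|
| diagonal | $(12,33,12)$ | $(12,36,39,36,12)$ |
| first off-diagonal | $\sqrt2(12,12)$ | $\sqrt2(12,18,18,12)$ |
| $\ell_k$ | $(6\kappa,\,24\sqrt2-33,\,6\kappa)$ | $(6\kappa,\,30\sqrt2-42,\,51-36\sqrt2,\,30\sqrt2-42,\,6\kappa)$ |
| $C_k$ | $69-48\sqrt2$ | $171-120\sqrt2$ |

By (4), an end in $B$ with coordinate $y_0$ is a leaf whenever $|Z|<\sqrt{24}\,y_0$. By Jensen's inequality this has probability at least $\sqrt{48/\pi}\,y_0e^{-4y_0^2}$. The two ends are conditionally independent. So to bound $J$, we multiply the density by $48y_0y_4/\pi$ and add 8 to the first and last diagonal entries of $M_5$.

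All three integrals are bounded by one inequality. For $\alpha_i\in\{1,2\}$ and $s_i>0$, put
$$a=\sum_i\alpha_i,\qquad Q=\frac{\sum_{i,j}M_{ij}s_is_j\alpha_i(\alpha_j+1_{i=j})}{a(a+1)},\qquad \chi_a=\frac{\sqrt2\,\Gamma(\frac{a+1}2)}{\Gamma(\frac a2)}.$$
Then
$$\int_{y>0}\prod_iy_i^{\alpha_i-1}e^{-y^TMy/2+b\cdot y}dy\ge\frac{2^{a/2-1}\Gamma(\frac a2)\prod_is_i^{\alpha_i}}{\Gamma(a)\,Q^{a/2}}\exp\Bigl(\frac{\chi_a}{a\sqrt Q}\sum_i\alpha_is_ib_i\Bigr).$$
To prove this, substitute $y_i=ts_iu_i$ with $u$ in the unit simplex. Apply Jensen's inequality first to $u$, with the Dirichlet$(\alpha)$ law. Then apply it to $t$, with density proportional to $t^{a-1}e^{-Qt^2/2}$.

Including the numbers of paths, 3 and 12, we get:

| Count | $\alpha$ | $s$ | $Q\approx$ | Lower bound on count$/\eta$ |
|---|---|---|---|---|
| $[ABA]$ | $(1,1,1)$ | $(2,1,2)$ | $36.8137$ | $0.02221\,e^{-0.444z-0.059z^2}$ |
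| $[ABABA]$ | $(1,1,1,1,1)$ | $(2,1,1,1,2)$ | $23.7196$ | $0.003458\,e^{-0.443z-0.148z^2}$ |
| $J$ | $(2,1,1,1,2)$ | $(\sqrt2,1,1,1,\sqrt2)$ | $19.2090$ | $0.000776\,e^{0.562z-0.148z^2}$ |

Now use $e^u\ge1+u$.

**The term $T$.** Suppose a vertex has value $-z-y_0$ and its neighbours have values $-z+y_i$, with all $y_i\ge0$. By (3), $2\sqrt2y_0+y_1+y_2\le\kappa z$. This simplex has volume $(\kappa z)^3/(12\sqrt2)$. The density on it is at most $3\sqrt{12}(2\pi)^{-3/2}\eta<0.66\eta$. ∎

*Proof of Proposition 6, concluded.* For $z\ge1$, the bound $0.16227\eta-\lambda\Phi(-z)$ from (6) is decreasing. It gives $f_0<0.099$ and $f_{1/10}<0.083$.

For $0\le z\le1$, substitute Lemma 7 into (5). For $\lambda=0$, using $\eta\le1/(1+z^2/2)$,
$$f_0\le\eta\,(0.13183+0.0012z)\le0.13185.$$
For $\lambda=1/10$,
$$f_{1/10}\le h(z):=\eta\,(0.13059+0.00306z-0.00287z^2+0.001z^3)-\Phi(-z)/10.$$
Here
$$h'(z)/\eta=0.042954\ldots-0.13633z-0.00006z^2+0.00287z^3-0.001z^4.$$
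This decreases on $[0,1]$, lies in $(0,10^{-4})$ at $z=0.315$, and is negative at $z=0.316$. Since $h(0.315)<0.08731$, the maximum of $h$ is below $0.08732$. ∎

### 3.4 From separations to edge cuts

Write $\partial Y$ for the set of edges leaving $Y$.

**Proposition 8.** In every sufficiently large cubic graph one can find in polynomial time:

- (a) a vertex ordering in which every prefix $Y$ has $|\partial Y|\le0.132n$;
- (b) a set $Y$ with $n/4\le|Y|\le3n/4$, $|\partial Y|\le n/8$ and $3|\partial Y|\le\min(|Y|,n-|Y|)$.

*Proof.* For (a), take $\lambda=0$ and $K=0.13195$. For (b), take $\lambda=1/10$ and $K=0.08735$.

Choose thresholds $-\infty=\tau_0<\tau_1<\cdots$ with $\Phi(\tau_{i+1})-\Phi(\tau_i)\le\varepsilon$. End at $+\infty$ in case (a) and at $0$ in case (b). Put $A_i=A_{\tau_i}$. By Proposition 6 and Section 2.3, we can arrange that $F_\lambda(A_i)\le Kn$ and $\bigl||A_i|-\Phi(\tau_i)n\bigr|\le\varepsilon n$ for all $i$.

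Let $(L_i,S_i,R_i)$ be the least minimizer for $A_i$, and define
$$Y_i=\{v\notin R_i:\deg_{R_i}v\le1\}.$$
The sets $R_i$ decrease, so the sets $Y_i$ increase. We have $Y_0=\emptyset$, and in case (a) the last set is $V$.

**The cut at a threshold.** Consider an edge $vw$ with $v\in Y_i$ and $w\notin Y_i$. Charge it to $v$ if $w\in R_i$, and to $w$ otherwise. Only vertices of $S_i$ are charged, each at most once.

Let $u_i$ and $u'_i$ count the uncharged vertices of $S_i$ inside and outside $Y_i$. A vertex of $S_i$ with no neighbour in $R_i$ is counted by $u_i$, so $x\le|Y_i|+u_i$. Therefore
$$|\partial Y_i|=|S_i|-u_i-u_i',\qquad|S_i|\le Kn+\lambda(|Y_i|+u_i).\tag{7}$$

**Between thresholds.** The set $W=Y_{i+1}\setminus Y_i$ may be large. Each of its vertices lies in $S_i\cup S_{i+1}\cup(A_{i+1}\setminus A_i)$. A vertex of degree 3 in $G[W]$ meets neither cut, so it is uncharged in both. Hence the number $n_W$ of such vertices satisfies
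$$n_W\le u_i'+u_{i+1}+3\varepsilon n.$$

In each component of $G[W]$ with more than $1/\varepsilon$ vertices, take a spanning tree and split it into subtrees of size $\Theta(1/\varepsilon)$. Keep the smaller components whole. A component with $b$ vertices of degree 3 has at most $b/2+1$ edges outside a spanning tree. So at most $n_W/2+O(\varepsilon n)$ edges join different pieces.

Give the pieces independent times, uniform on a grid of mesh about $\varepsilon$ in $(0,1]$. Let $Y(t)$ consist of $Y_i$ and the pieces with time at most $t$. An edge between different pieces is cut with probability $2t(1-t)$. All other contributions are linear in $t$. By (7),
$$\begin{aligned}\mathbb E\bigl(|\partial Y(t)|-\lambda|Y(t)|\bigr)&\le Kn-(1-t)u_i'-t(1-\lambda)u_{i+1}+t(1-t)n_W+O(\varepsilon n)\\&\le Kn+t(\lambda-t)u_{i+1}+O(\varepsilon n).\end{aligned}$$

By Section 2.3, we obtain a chain from $Y_i$ to $Y_{i+1}$, with steps of size $O(\varepsilon n)$, all of whose members satisfy
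$$|\partial Y|\le Kn+\lambda|Y|+\tfrac14\lambda^2u_{i+1}+O(\varepsilon n).\tag{8}$$
For $\lambda=0$, concatenating and refining these chains proves (a).

**Part (b).** At the last threshold, $|Y_i|\ge|L_i|+u_i\ge n/2-|S_i|+u_i-\varepsilon n$. If $|Y_i|<3n/8$, this gives $|S_i|>n/8+u_i-\varepsilon n$. But (7) gives $|S_i|\le0.12485n+u_i/10$, a contradiction. So some index satisfies $|Y_i|<3n/8\le|Y_{i+1}|$. Write $u=u_{i+1}$ and $S=S_{i+1}$.

If $u\le0.044n$, take the first member $Y$ of the chain with $|Y|\ge3n/8$. By (8),
$$|\partial Y|\le(0.08735+0.0375+0.00011+O(\varepsilon))\,n<n/8.$$
All the requirements follow.

If $u>0.044n$, take $Y=Y_{i+1}$. We have $|Y|\le n/2+|S|+\varepsilon n$, so (7) gives $|S|\le0.1527n+u/9$. Thus $|\partial Y|\le|S|-u<n/8$, and
$$3|\partial Y|+|Y|\le n/2+4|S|-3u+\varepsilon n\le(0.9984+\varepsilon)n<n.$$
Finally, $u\le|S|$ gives $|S|\le0.172n$, so $|Y|\le3n/4$. ∎

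Every subcubic graph is a subgraph of a cubic graph with $O(1)$ more vertices. Pathwidth and bisection width are at most cutwidth. So Proposition 8(a) proves the subcubic part of Theorem 2.

### 3.5 Proof of Theorem 1(a)

We prove the stronger bound
$$\operatorname{td}(G)\le n_3/6+O(\log^2n),\tag{9}$$
where $n_3$ is the number of vertices of degree 3. By Lemma 3 we may assume $G$ is cubic. Take the cut from Proposition 8(b).

As we modify the graph, let $k$ be the number of cut edges, and let $a,b$ be the numbers of degree-3 vertices on the two sides. Put
$$M=\max\{3k+a,\ 3k+b,\ 4k+(a+b)/2\}.$$
Initially $M\le n$.

While $k>0$, eliminate a vertex of degree at most 2 if there is one. This increases none of $k,a,b$. Otherwise, suppose by symmetry that $b\ge a$. Choose an endpoint $v$ of a cut edge on the side counted by $b$.

- If $v$ meets at least two cut edges, move it across. This lowers $k$ and does not increase $M$.
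- Otherwise delete $v$. Then $(k,a,b)$ becomes $(k-1,a-1,b-3)$. The last two terms of $M$ fall by 6. The first falls by 4 and was at most $M-k$. So $M$ falls by at least 6, or by at least 5 if $k=1$.

Suppose $j$ vertices have been deleted when $k$ reaches 0. Then $6j+\max(a,b)\le n+1$. Each side has at most $3n/4+n/8=7n/8$ vertices. Recurse on both sides and apply Lemma 3. There are $O(\log n)$ levels, each with overhead $O(\log n)$. This proves (9). ∎

## 4. General graphs

### 4.1 The wave on edges

Call a vertex *mixed at $\tau$* if it has incident edges $e,e'$ with $X_e\le\tau<X_{e'}$.

**Lemma 9.** For large $N$, a vertex of degree $d$ is mixed at $\tau$ with probability at most $c_d+\varepsilon$, where
$$(c_2,\dots,c_7)=(0,\ 0.1404,\ 0.2469,\ 0.3298,\ 0.3968,\ 0.4531).$$

*Proof.* The indicator of being mixed is submodular. By Lemmas 4 and 5, applied to the universal cover, and by (2), it suffices to consider $d$ variables with common correlation $\rho=\cos\theta_d$. The case $d=2$ is trivial.

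Write the variables as $\sqrt\rho\,Z_0+\sqrt{1-\rho}\,Z_i$. Given $Z_0$, the probability of being mixed is a symmetric unimodal function of $\tau-\sqrt\rho\,Z_0$. Its expectation is therefore largest at $\tau=0$.

Let $O_d(\rho)$ be the probability that all $d$ variables are positive. By (1),
$$1-2O_d(\cos\theta)=\frac1\pi\binom d2\int_0^\theta O_{d-2}\Bigl(\frac{\cos s}{1+2\cos s}\Bigr)ds.$$
Letting $\theta\to0$ shows that $\binom d2O_{d-2}(1/3)=\sqrt\pi\,\mu_d$, where $\mu_d$ is the expected maximum of $d$ independent standard normals.

We have $\frac{\cos s}{1+2\cos s}\le\frac13-\frac{1-\cos s}9$. Identity (1) also gives $O_k'(\rho)\ge\binom k22^{2-k}/(2\pi)$ for $\rho\ge0$. So the probability of being mixed is at most
$$\frac{\mu_d\theta_d}{\sqrt\pi}-\binom d2\binom{d-2}2\frac{2^{4-d}}{18\pi^2}(\theta_d-\sin\theta_d).$$
Now substitute the following values. Those of $\mu_d$ are classical [13] and are rounded up.

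| $d$ | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|
| $\theta_d$ | 0.293950 | 0.425861 | 0.505361 | 0.560078 | 0.600745 |
| $\mu_d$ | 0.84629 | 1.02938 | 1.16297 | 1.26721 | 1.35218 |

∎

*Proof of the rest of Theorem 2.* Repeatedly delete vertices of degree at least 8, and add them to every bag. Each costs at most $1/8$ per removed edge. Discard isolated vertices. For the purpose of defining the wave only, attach a triangle at each vertex of degree 1. Such a vertex is never mixed among the original edges.

Order the edges by their values $X_e$. The bag of an edge consists of its ends and all vertices incident with both an earlier and a later edge. These bags form a path decomposition.

Apply Section 2.3 to a fine grid of thresholds. Every bag then has size at most $\sum_vc_{d(v)}+O(\varepsilon m)$, where $c_1=0$. Finally, $c_d\le0.1323\,d/2$ for every $d\le7$. ∎

### 4.2 Improving degree weights

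Consider weights $w=(w_3,\dots,w_\Delta)$, with $w_0=w_1=w_2=0$. Call $w$ *valid* if, for every $\varepsilon>0$, all graphs of maximum degree at most $\Delta$ satisfy
$$\operatorname{td}(G)\le\sum_vw_{d(v)}+\varepsilon n+O_\varepsilon(1),$$
with a forest computable in polynomial time. Increasing weights preserves validity. Put $\delta_d=w_d-w_{d-1}$. In the next two lemmas, assume $\delta_3\ge\dots\ge\delta_\Delta>0$.

The first is the usual greedy step, as in [3].

**Lemma 10.** If $(w_3,\dots,w_{\Delta-1})$ is valid and $w_\Delta+\Delta\delta_\Delta\ge1$, then $w$ is valid.

*Proof.* Eliminate vertices of degree at most 2 whenever possible. Otherwise delete a vertex of degree $\Delta$, which lowers the total weight by at least 1. When none remains, apply the hypothesis and Lemma 3. ∎

**Lemma 11.** Let $\Delta\in\{4,5\}$ and let $w$ be valid. Suppose $g\ge0$ satisfies
$$g\le1-w_\Delta,\qquad g\le\tfrac32\delta_\Delta,\qquad g\le\delta_d+\frac{w_d}{2(\Delta-2)}\quad(3\le d\le\Delta).$$
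Then the weights $w'_d=c_d(1-g)+(1-c_d)w_d/2$ are valid.

*Proof.* The weights $w'_d$ increase with $d$, so by Lemma 3 we may assume minimum degree at least 3. Let $L$ consist of the vertices whose edges all have $X_e\le0$. Let $R$ consist of those whose edges all have $X_e>0$, and let $S$ be the rest. This is a separation.

Put $s=1-g$. Give a vertex of degree $d$ the following cost:

- $w_d/2$ if it is outside $S$;
- $s$ if it is in $S$ and $d\ge3$;
- $s-w_3/2$ if it is in $S$ and $d\le2$.

Costs are nondecreasing in the degree. Let $\Psi$ be the total cost plus the number of vertices deleted so far. By Lemma 9, initially $\mathbb E\Psi\le\sum_vw'_{d(v)}+\varepsilon n$.

A *move at $v$* is a sequence of deletions, eliminations and relabellings that affects only vertices within distance 10 of $v$. It must leave a separation, increase neither $\Psi$ nor $|S|$, and decrease $|V|+|S|$.

**There is a move at every $v_0\in S$.** The following operations, and their mirror images, are moves when performed near $v_0$.

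1. Eliminate a vertex outside $S$ of degree at most 2.
2. Transfer to $R$ a vertex of $S$ with no neighbour in $L$.
3. If $v\in S$ has degree 2, with neighbours $y\in L$ and $y'\in R$, put $y$ in $S$ and eliminate $v$. The cost of $y$ rises by at most $s-w_3/2$, which was the cost of $v$.
4. If two vertices of $S$ have the same unique neighbour $y$ in $L$, transfer them to $R$ and put $y$ in $S$. The change in $\Psi$ is at most $s-2(s-w_\Delta/2)\le0$.
5. Delete a vertex of $S$ with at least three neighbours outside $S$, all of degree at least 3. The change in $\Psi$ is at most $g-3\delta_\Delta/2\le0$.

Suppose none applies within distance 5 of $v_0$. Then, near $v_0$, all degrees are at least 3. Each vertex of $S$ has exactly one neighbour in $L$ and exactly one in $R$. These *outer neighbours* are distinct for distinct vertices of $S$.

Let $d^*(v)$ be the larger degree of the two outer neighbours of $v$. It takes at most three values. So within two steps of $v_0$ in $G[S]$ there is a vertex $v$ with $d^*(v)\ge d^*(v')$ for all its neighbours $v'\in S$. Let $y$ be an outer neighbour of $v$ of degree $d=d^*(v)$.

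Delete the $j\le\Delta-2$ neighbours of $v$ in $S$. Then put $y$ in $S$ and eliminate $v$. Each deletion adds $g$ to $\Psi$ and saves at least $\delta_d$ on its two outer neighbours together. Replacing $v$ by $y$ saves at least $w_d/2$. The total change is at most
$$j(g-\delta_d)-w_d/2\le0.$$
This proves the claim.

**Keeping the sides balanced.** Perform moves in rounds. In each round, every vertex wakes independently with probability $1/2$. A waking vertex of $S$ with no other waking vertex within current distance 30 performs a move. It chooses uniformly among the boundedly many possible outcomes. Simultaneous moves do not interact.

Each vertex of $S$ acts with probability at least some constant $p>0$. Initially $|V|+|S|\le2n$, and $|S|$ never increases. So after $t$ rounds $\mathbb E|S|\le2n/(pt)$. Stop after a constant number of rounds, when this is at most $\varepsilon n$.

Let $Z$ be the number of deleted vertices. Let $W_L$ and $W_R$ be the sums of $w_{d(v)}$ over the final sets $L$ and $R$. The law of the process is invariant under exchanging $L$ and $R$. Hence
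$$\mathbb E(Z+W_L)=\mathbb E(Z+W_R)\le\mathbb E\Psi\le\sum_vw'_{d_G(v)}+\varepsilon n.$$

Each round joins only vertices at bounded distance. So the final state of a vertex depends only on seeds within bounded distance in $G$. Section 2.3 gives an outcome in which $Z+W_L$, $Z+W_R$ and $|S|$ are all within $\varepsilon n$ of their means.

Delete the remaining vertices of $S$, apply the validity of $w$ to each side, and use Lemma 3. The resulting height is at most $\sum_vw'_{d_G(v)}+O(\varepsilon n)+O_\varepsilon(1)$. ∎

### 4.3 Proof of Theorem 1(b) and (c)

By (9), the weight $w_3=1/6$ is valid. By Lemma 10 so is $(1/6,1/3)$, and hence so is $(2/11,1/3)$. Apply Lemma 11 to this pair with $g=5/22$. It shows that
$$(0.1867,\ 0.3164)$$
is valid. These weights satisfy $w_d<0.159\,d/2$ for $1\le d\le4$. Discarding isolated vertices and taking $\varepsilon$ small proves (b).

By Lemma 10, $(0.1867,\,0.3164,\,0.438)$ is valid. Its increments are $0.1867$, $0.1297$ and $0.1216$. Lemma 11 applies with $g=0.1824$, and shows that
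$$(0.1951,\ 0.3211,\ 0.4165)$$
is valid. These weights satisfy $w_d<d/12$ for $1\le d\le5$. So graphs of maximum degree at most 5 have treedepth at most $m/6+O(1)$.

In an arbitrary graph, first delete vertices of degree at least 6, one at a time. Each deletion adds one to the height and removes at least six edges. This proves (c). ∎
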